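\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\Dem}{Dem}
\DeclareMathOperator{\Inc}{Inc}
\newcommand{\eps}{\varepsilon}

\title{The maximum density of triangles in wheel-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph on $n$ vertices in which every neighborhood induces a forest has at most $(\frac{2}{15}+o(1))n^2$ triangles. This matches the lower bound of F\"uredi, Goemans and Kleitman, and so solves a problem of Gallai asymptotically. The best previous upper bound, due to Haxell, was $(\frac17+o(1))n^2$.
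\end{abstract}

\section{Introduction}
A basic question in extremal graph theory asks how many triangles a graph on $n$ vertices can have if certain subgraphs are forbidden; see Alon and Shikhelman \cite{AS} and the survey \cite{GP}. One natural way to forbid subgraphs is to restrict the neighborhoods of the vertices. Neighborhoods without a given path are studied in \cite{MM, HH}, and neighborhoods without a given even cycle in \cite{MM, Go}.

A \emph{wheel} consists of a cycle and one more vertex adjacent to all vertices of the cycle. Thus a graph contains no wheel if and only if every neighborhood induces a forest. Let $t(n)$ be the largest number of triangles in a wheel-free graph on $n$ vertices. The following problem is due to Gallai, see \cite{E} and \cite[Section 4.1]{GP}.

\begin{problem}\label{prob}
Determine $t(n)$.
\end{problem}

Adding a matching to one side of a complete bipartite graph shows that $t(n)\geq\lfloor n^2/8\rfloor$, and Gallai conjectured that equality holds. Zhou \cite{Zh} found slightly better graphs and proved that $t(n)\leq (n^2-n)/6$. F\"uredi, Goemans and Kleitman \cite{FGK} showed that the conjecture fails even asymptotically: up to terms of order $n$, they placed $t(n)$ between $n^2/7.5$ and $n^2/7.02$. Haxell \cite{H} proved that $t(n)\leq(1+o(1))n^2/7$. To our knowledge, neither constant has been improved since 1995.

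Our main result, Theorem \ref{main}, asserts that the lower bound is the truth:
\[t(n)=\Big(\frac{2}{15}+o(1)\Big)n^2.\]
The proof begins with three known devices. The triangle removal lemma singles out $o(n^2)$ edges, called ties, such that almost every triangle contains exactly one of them; a similar step appears in \cite{HH}. Optimizing vertex weights, as in the work of Motzkin and Straus \cite{MS}, then gives local conditions at every tie. Next we compute the degree sum of each triangle by inclusion-exclusion and add over all triangles; see \cite[Section 5]{Z} for this kind of double counting over the facets of a flag complex. The resulting estimate has a slack term, which counts the vertices that have no neighbor in a triangle, and this term is not negligible in the extremal graphs. The main new ingredient is a lower bound on the slack around a tie.

Section 2 describes the extremal graphs and reduces the problem to a weighted one. The degree-sum inequality is derived in Section 3, and its slack is estimated in Section 4. In Section 5 we complete the proof by a discharging argument. Section 6 lists two open problems.

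\section{Preliminaries}
We write $a_+=\max\{a,0\}$. The lower bound on $t(n)$ is from \cite{FGK}; for completeness we describe graphs that attain it.

\begin{example}\label{example}
Take sets $X,Y,V,V'$ of size $3m$ and sets $A,W,B$ of size $m$. Place perfect matchings on the pairs $XY$, $VV'$, $AW$, $WB$, and complete bipartite graphs on the pairs $XV$, $YV$, $YV'$, $AX$, $AY$, $BV$, $BV'$, $WX$, $WV'$. The neighborhood of a vertex of $W$ induces two disjoint stars. Every other neighborhood induces a star with pendant edges attached to some of its leaves. Hence the graph is wheel-free. It has $15m$ vertices and $6m\cdot4m+2m\cdot3m=30m^2$ triangles.
\end{example}

A \emph{clean graph} is a finite set of vertices with two disjoint sets of pairs, called \emph{edges} and \emph{ties}, subject to the conditions below. The two ends of a tie are \emph{mates}. Adjacency $\sim$, neighborhoods $N(x)$ and degrees $d(x)$ always refer to edges only.
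\begin{enumerate}[(C1)]
\item No three vertices are pairwise adjacent.
\item If $x\sim v$, then at most one mate of $x$ is adjacent to $v$.
\item If $vv'$ is a tie and $x\sim v,v'$, then one of $v,v'$ is adjacent to no mate of $x$.
\end{enumerate}
A \emph{triangle} $(v;xy)$ of a clean graph consists of a tie $xy$ and a vertex $v\sim x,y$, its \emph{apex}.

\begin{lemma}\label{cleaning}
There is a clean graph on $n$ vertices with at least $t(n)-o(n^2)$ triangles.
\end{lemma}
\begin{proof}
Let $G$ be wheel-free with $n$ vertices and $t(n)$ triangles. Since neighborhoods are forests, for every $F\subseteq E(G)$ at most $2|F|$ triangles have two edges in $F$. In particular $t(n)\leq n^2$. The removal lemma \cite{RS} states that a graph with $o(n^3)$ triangles has a set $F$ of $o(n^2)$ edges meeting all of them. We take this $F$ as the set of ties.

For each vertex $x$, root every component of the forest induced by the neighborhood of $x$ in $G$. Delete the pair $xv\notin F$ whenever $v$ is the parent of a mate of $x$. The set $F'$ of deleted pairs has size at most $2|F|$, and we take $E(G)\setminus(F\cup F')$ as the set of edges. Condition (C1) is clear. A nontrivial path in a rooted forest contains the parent of one of its ends, and this gives (C2) and (C3). Finally, every lost triangle has two edges in $F\cup F'$.
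\end{proof}

By (C2), an edge $xv$ lies in at most two triangles, one with apex $x$ and one with apex $v$. By (C3), at most one edge of a triangle lies in a second triangle. Hence the edges that lie in triangles split uniquely into \emph{pieces} of two kinds. A \emph{fork} is a path $xvy$ that carries the single triangle $(v;xy)$. A \emph{zigzag} is a path $xvyv'$ that carries the two triangles $(v;xy)$ and $(y;vv')$; here $x\not\sim v'$ by (C3). The ends of these paths are \emph{outer} and the other vertices are \emph{inner}. We say that a piece \emph{contains} the ties of its triangles.

In a \emph{weighted} clean graph the vertices have positive weights, and mates have equal weights. A tie has the weight of its ends. An edge has the product of the weights of its ends, and a triangle or a piece has the weight of any one of its edges. \emph{All cardinalities and sums below are weighted.} When we count the pieces at a fixed vertex, or those containing a fixed tie, we divide by the weight of that vertex or tie.

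Let $f=xy$ be a tie, and put $N(f)=N(x)\cup N(y)$. We use the following parameters, omitting $f$ when it is understood.
\begin{itemize}
\item $\mu_x(f)$ counts the zigzags containing $f$ in which $x$ is inner, and $\nu(f)$ counts the forks containing $f$. We put
\[\mu=\mu_x+\mu_y,\qquad b=\mu+\nu=|N(x)\cap N(y)|,\qquad c=\mu+\nu/2,\qquad \gamma=4-c.\]
\item $k_x(f)$ counts the pieces at $x$ that do not contain $f$, and $r_x(f)$ counts those among them in which $x$ is inner. We put $\sigma_x=k_x+r_x$.
\item $\alpha_x$ counts the forks with apex $x$. Thus $\alpha_x\leq r_x\leq k_x$.
\end{itemize}
If every edge lies in a triangle, then $d(x)=b+\mu_x+\sigma_x$ and $|N(f)|=2c+\sigma_x+\sigma_y$.

\begin{lemma}\label{weights}
Suppose that a clean graph on $n_0$ vertices has more than $2n_0^2/15$ triangles. Then there is a weighted clean graph of total weight $n<15$ with $2n$ triangles, in which every edge lies in a triangle and every tie $xy$ satisfies
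\begin{equation}\label{local}
r_x+r_y\leq 2\gamma\leq\sigma_x+\sigma_y-\alpha_x-\alpha_y.
\end{equation}
\end{lemma}
\begin{proof}
For every nonempty vertex set $A$, take a copy of $A$ together with its ties, and give each vertex of the copy a weight $w_A\geq0$. Join two vertices by an edge if their originals are adjacent. This graph is clean. Choose the $w_A$ to maximize the number of triangles for a given total weight $n$. The maximum is $\tau n^2$ with $\tau>2/15$. We take $n=2/\tau$, discard the copies of weight zero, and then discard the edges that lie in no triangle.

The derivative of the number of triangles with respect to $w_A$ is the number $\partial(A)$ of triangles with tie in a copy of $A$, plus the number with apex in that copy, per unit weight. By optimality $\partial(A)$ is at most $2\tau n=4$ times the number of elements of $A$, with equality if $w_A>0$. So if $xy$ is a tie in $A$ and $w_A>0$, then
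\[2c+r_x+r_y=\partial(\{x,y\})\leq 8\leq\partial(A)-\partial(A\setminus\{x,y\})=2c+\sigma_x+\sigma_y-\alpha_x-\alpha_y.\qedhere\]
\end{proof}

Until the end of Section 5 we fix a weighted clean graph as in Lemma \ref{weights}, and we aim for a contradiction. By \eqref{local} and (C1), every tie $f$ and every apex $v$ over $f$ satisfy
\begin{equation}\label{basic}
c(f)\leq4,\qquad |N(f)|\geq8,\qquad d(v)\leq15-|N(f)|\leq7.
\end{equation}

\section{A degree-sum inequality}
For a zigzag $Z$, let $U(Z)$ be the set of vertices with no neighbor in $Z$. A vertex is \emph{private} for $Z$ if it has exactly one neighbor in $Z$ and that neighbor is outer. The \emph{slack} $\slk(Z)$ is $2|U(Z)|$ plus the number of private vertices. Put $V(d)=(d-5)^2+5$, and define the supply of a vertex and the demand of a tie by
\[\Phi(x)=V(d(x))-2\alpha_x(d(x)-6)_+,\qquad \Dem(f)=b^2-(5-\eta)\nu,\]
where $\eta=\min\{|N(f)|-8,\,10-|N(f)|\}\leq1$.

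\begin{lemma}\label{degreesum}
$\sum_x\Phi(x)-\sum_f\Dem(f)+\sum_Z\slk(Z)<0$.
\end{lemma}
\begin{proof}
We have $\sum_xV(d(x))=30n+\sum(d(x)+d(v)-20)$, where the last sum is over the edges $xv$. Group the edges into pieces, and give $15$ of the term $30n$ to each of the $2n$ triangles. Then a triangle $(v;f)$, $f=xy$, contributes
\[d(v)+|N(f)|+b-15\ \text{ in a zigzag},\qquad 2d(v)+|N(f)|+b-25\ \text{ in a fork}.\]
The sets $N(v)$ and $N(f)$ are disjoint. Hence a zigzag $Z$ with ties $f,g$ contributes $b(f)+b(g)-\slk(Z)+2(n-15)$. After we subtract $2(d(v)-6)_+$, a fork contributes at most $b-5+\eta$ by \eqref{basic}. Now $\mu b+\nu(b-5+\eta)=\Dem(f)$. The inequality is strict because a zigzag exists: otherwise the weighted Mantel theorem \cite{MS} would give $2n\leq n^2/8$.
\end{proof}

Next we distribute the slack. Call a tie \emph{heavy} if $c\geq2$, and \emph{light} otherwise. Call a tie $f=xy$ \emph{critical} if $c>3$ and $k_x+k_y<2$. Put
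\[S(k)=\min\Big\{1,\frac{(3k-2)_+}{4}\Big\},\qquad \pi(r,k)=\min\Big\{r,\frac23\Big\}\min\Big\{\frac k2,1\Big\}.\]
Let $\theta(f)=1-S(k_x+k_y)$ if $f$ is critical, and $\theta(f)=0$ otherwise.

Let $Z$ be a zigzag with ties $f$ and $h=aw$, where $w$ is outer. A private vertex $u\sim w$ is \emph{assigned} to $h$ if the piece of the edge $uw$ contains $h$, and to $f$ otherwise. In addition, $h$ pays $f$ the amount
\[\Pi(Z,h)=\min\big\{\pi(r_a(h),k_w(h)),\ (\tfrac72-k_w(h))_+\big\}.\]
The same rules apply with $f$ and $h$ exchanged. Write $\Pi(h)$ for the total paid by $h$. The \emph{income} of $f$ is
\[\Inc(f)=\sum_Z\Big((2-\theta(h))|U(Z)|+|\{\text{private vertices of $Z$ assigned to }f\}|+\Pi(Z,h)\Big)\geq0,\]
where $Z$ runs over the zigzags containing $f$, and $h$ is the other tie of $Z$. Since $\theta(2-\theta')+\theta'(2-\theta)\leq2$ for $\theta,\theta'\in[0,1]$, Lemma \ref{degreesum} yields
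\begin{equation}\label{negative}
\sum_x\Phi(x)+\sum_f\big(\theta(f)\Inc(f)-\Dem(f)-\Pi(f)\big)<0.
\end{equation}

\section{Counting the slack around a critical tie}
In this section $f=xy$ is a critical tie with $\mu_y\geq\mu_x$. Our goal is a lower bound on $\Inc(f)$. Put $p=\mu_y+\nu/4$ and $q=\mu_x+\nu/4$, so that $p+q=c$, and let
\begin{gather*}
\eps=(\tfrac72-c)_+,\qquad \delta_1=(2\gamma-\sigma_y)_+,\qquad \delta_2=(2\gamma-\sigma_x)_+,\\
s_1=\min\big\{\eps,(q+k_x-\tfrac{17}6)_+\big\},\qquad
s_2=\min\big\{\eps,(p+k_y+\min\{\tfrac q2,\tfrac23\}-\tfrac72)_+\big\}.
\end{gather*}
Note that $p\leq7/2$, since $y$ is an apex unless $\mu=0$.

The zigzags $Z_i=xv_iyv_i'$ are called \emph{rows}, and the zigzags $Z_j=ya_jxw_j$ are called \emph{columns}. A \emph{line} is a row or a column. We write $g_i=v_iv_i'$, $h_j=a_jw_j$ and $U_\ell=U(Z_\ell)$. A pair $(i,j)$ is \emph{linked} if $v_i'\sim w_j$. A linked pair is a \emph{row pair} if the piece of the edge $v_i'w_j$ contains $g_i$, a \emph{column pair} if that piece contains $h_j$, and \emph{plain} otherwise.

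By (C1), $w_j\not\sim v_i$ and $a_j\not\sim v_i'$. So the piece of a row pair is a zigzag $w_jv_i'z_{ij}v_i$, where $z_{ij}\neq a_j$ is a mate of $w_j$. In particular, a row pair is not a column pair. Similarly, a column pair gives a mate $z_{ij}$ of $v_i'$ that is adjacent to $a_j$ and $w_j$.

Let $N_0$ and $N_1$ count the unlinked pairs and the plain pairs. Let $e_\ell$ count the linked pairs in the line $\ell$. Let $\beta_i$ count the row pairs in row $i$, and $\beta_j$ the column pairs in column $j$. Finally, put $k_j=k_{w_j}(h_j)$, $r_j=r_{a_j}(h_j)$, $k_i=k_{v_i'}(g_i)$ and $r_i=r_{v_i}(g_i)$.

\begin{lemma}\label{pointwise}
Every row satisfies $|U_i|\leq e_i-1+\delta_1$ and $|U_i|\leq7-c-\mu_y-k_y$. Every column satisfies $|U_j|\leq e_j-1+\delta_2$ and $|U_j|\leq7-c-\mu_x-k_x$.
\end{lemma}
\begin{proof}
By (C1), $N(f)\cap N(g_i)=N(x)\cap N(v_i')$, and this set has size at most $e_i+\sigma_x$. Inclusion-exclusion and \eqref{basic} give $|U_i|\leq15+e_i+\sigma_x-|N(f)|-8=e_i+7-2c-\sigma_y$. Both bounds follow, as $e_i\leq\mu_x\leq c-\mu_y$. Columns are symmetric.
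\end{proof}

\begin{lemma}\label{private}
Every line satisfies $k_\ell\geq e_\ell-\beta_\ell$. The private vertices contribute to $\Inc(f)$ at least
\[2N_0+N_1+\sum_i(k_i-e_i+\beta_i-k_x)_++\sum_j(k_j-e_j+\beta_j-k_y)_+.\]
\end{lemma}
\begin{proof}
If $(i,j)$ is unlinked, then $w_j$ is private for $Z_i$ and $v_i'$ is private for $Z_j$. Both are assigned to $f$. This gives $2N_0$.

Fix a column $j$, and let $w_ju$ be an edge whose piece does not contain $h_j$. Then $u\not\sim x,a_j$. So if $u\not\sim y$, then $u$ is a further private vertex of $Z_j$ assigned to $f$. No two of the $v_i'$ are mates, by (C2). Hence exactly $e_j-\beta_j$ of the $k_j$ pieces in question have an edge $w_jv_i'$.

Consider the other pieces. If one of them has an edge $w_ju$ with $u\sim y$, send it to the piece of the edge $yu$, which does not contain $f$. This map is injective, because two edges from $w_j$ to a pair of mates lie in the same piece. So these pieces give at least $(k_j-e_j+\beta_j-k_y)_+$ private vertices. Rows are symmetric.

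Finally, let $(i,j)$ be plain. By symmetry, assume that the edge $v_i'w_j$ lies in a triangle $(w_j;v_i'u)$. Then $u\neq v_i$, so $u\not\sim y$ by (C2), and $u$ is one more private vertex.
\end{proof}

The next lemma is the heart of the proof. It shows that row pairs and column pairs force the sets $U_\ell$ to be large.

\begin{lemma}\label{triples}
There are numbers $X_\ell\geq0$ for the lines, and $l_{ij}\geq0$ for the row pairs and column pairs, such that
\begin{equation}\label{tripleineq}
\sum_\ell\beta_\ell e_\ell\leq\sum_\ell\big(e_\ell|U_\ell|+X_\ell\big),
\end{equation}
and such that the following hold for every row $i$, and symmetrically for every column.
\begin{enumerate}[(a)]
\item $X_i\leq l(\beta_i-l)$ for some $l\in[0,|U_i|]$. In particular, $X_i\leq\beta_i^2/4$.
\item $X_i\leq\sum_jl_{ij}$, summed over the row pairs $(i,j)$, and $l_{ij}\leq\min\{r_j,|U_i|,\beta_i/2\}$.
\end{enumerate}
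\end{lemma}
\begin{proof}
A \emph{row triple} $(i,j,j')$ consists of a row pair $(i,j)$ and a linked pair $(i,j')$. A \emph{row slot} $(i,j,u)$ consists of a linked pair and a vertex $u\in U_i$. Column triples and column slots are defined symmetrically. The left-hand side of \eqref{tripleineq} counts all triples.

Given a row triple, put $z=z_{ij}$. By (C1), $z\not\sim x,y,w_{j'}$. We charge the triple by the first rule that applies.
\begin{enumerate}[(1)]
\item If $z\not\sim a_{j'}$, then $z\in U_{j'}$. We charge the column slot $(i,j',z)$.
\item Suppose that a mate $u$ of $z$ is adjacent to $a_{j'}$. Then $u\not\sim x,y$ by (C1), so $u\neq w_j$. Also $u\not\sim v_i'$ by (C2), and $u\not\sim v_i$ by (C3). We charge the row slot $(i,j',u)$.
\item Otherwise, since the edge $za_{j'}$ lies in a triangle, a mate $u$ of $a_{j'}$ is adjacent to $z$. Then $u\neq w_{j'}$ and $u\not\sim v_i,v_i'$. Also $u\not\sim x$ by (C2), and $u\not\sim y$ by (C3). We charge the row slot $(i,j,u)$.
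\end{enumerate}
Column triples are charged symmetrically. A triple has the same weight as its slot. By (C2), each rule charges a given slot at most once.

Consider a row slot $(i,j,u)$ charged by rule (1). Then $u\sim a_j,w_j$, and a mate of $u$ is adjacent to $w_j$. By (C3) this slot is not charged by rule (2). It is not charged by rule (3) either, since the mates $a_j$ and $z_{ij}$ of $w_j$ would then violate (C2).

Fix $i$. For $u\in U_i$, let $A_u$ be the set of $j$ for which $(i,j,u)$ is charged by rule (1) or (2), and let $B_u$ be the set of $j$ for which it is charged by rule (3). Thus $u\sim a_j$ for $j\in A_u$, and $u\sim z_{ij}$ for $j\in B_u$. Put $\xi_u=|A_u|+|B_u|-e_i$, let $U^+=\{u\in U_i:\xi_u>0\}$, and define $X_i=\sum_{u\in U^+}\xi_u$. Then \eqref{tripleineq} holds. If $\beta_i=0$ then $X_i=0$, so assume $\beta_i>0$.

For a row pair $(i,j)$, let $l_j=|\{u\in U^+:j\in B_u\}|$. Each $u$ counted here is a mate of some $a_{j'}\sim z_{ij}$, and distinct $u$ give distinct $j'$ by (C2). By (C1), none of these $j'$ lies in $A_u$ when $j\in B_u$. Hence
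\begin{equation}\label{excess}
\xi_u\leq|B_u|-l_j\qquad\text{for all }j\in B_u.
\end{equation}
Averaging over $j\in B_u$ and using $|B_u|\leq\beta_i$, we get $\xi_u\leq\sum_{j\in B_u}(1-l_j/\beta_i)$. Therefore $X_i\leq\sum_jl_j(1-l_j/\beta_i)$, which proves (a).

For (b), let $l_{ij}=|\{u\in U^+:j\in A_u\cap B_u\}|$. Then $X_i\leq\sum_jl_{ij}$ and $l_{ij}\leq l_j\leq|U_i|$. For each $u$ counted here the slot is charged by rules (2) and (3), so there is a triangle $(a_j;uz_{ij''})$. We have $z_{ij''}\not\sim w_j$, and also $u\not\sim w_j$ by (C2). So the piece of this triangle does not contain $h_j$, and $l_{ij}\leq r_j$. Moreover, distinct $u$ give distinct $j''$ by (C2), and none of these $j''$ lies in $B_u$ when $j\in A_u$. Thus \eqref{excess} gives $0<\xi_u\leq\beta_i-2l_{ij}$ for every $u$ counted by $l_{ij}$.
\end{proof}

To combine these lemmas we need an elementary inequality. For $\lambda\in[\frac47,1]$ and $M\geq2$, let
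\[F(e,\beta)=\lambda\beta e-\big(\lambda e-1-S(e-\beta)\big)_+(e-1)-\frac{\lambda\beta^2}{4}+\frac1M\min\Big\{\frac{\beta^2}4,\frac\beta3\Big\}.\]

\begin{lemma}\label{line}
Let $u=\lambda m$, $\chi=\frac{(3-2u)^2}{4u(3-u)}$ and $\zeta_0=\frac54-\frac u2$. Then $F(e,\beta)\geq(1-\chi)\beta-\zeta(m-e)$ for all $0\leq\beta\leq e\leq m$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\lambda\geq\frac34$, $1\leq u\leq\frac32$, $M=\max\{2,(3-u)/\lambda\}$ and $\zeta=\zeta_0+\chi$;
\item $\lambda\geq\frac34$, $\frac32\leq u\leq2$, $M=2$ and $\zeta=\zeta_0$;
\item $u=2$, $M=2$ and $\zeta=\zeta_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\xi=\lambda e$, $t=\lambda\beta$ and
\[H(t)=\max\Big\{\frac{t^2}8,\ \frac{t^2}4-\frac{t}{4\max\{3-u,3/2\}}\Big\}.\]
The function $H$ is convex and equals $t^2/8$ on $[0,1]$. In all three cases the last two terms of $F$ add up to at least $-H(t)/\lambda$. So it suffices to show that
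\[\varphi(t)=(\xi-1+\chi)t-\big(\xi-1-S(e-\beta)\big)_+(\xi-\lambda)-H(t)+\zeta(u-\xi)\geq0.\]

Suppose that $\xi\leq1$. Then $\varphi$ is concave, $\varphi(0)\geq0$, and $\varphi(\xi)\geq\frac78\xi^2-(1+\zeta_0)\xi+\zeta_0u$. In case (a) we may add $\chi u$ to this bound. Put $v=u-1$. If $v\geq\frac7{16}$, then minus the discriminant is $-\frac7{16}+\frac{21}8v-2v^2>0$. If $v\leq\frac7{16}$, then we are in case (a) and $\chi u\geq(1-4v)/8$. With this term included, minus the discriminant is at least $\frac78v-2v^2\geq0$.

Now suppose that $\xi>1$. Put $t_1=\xi-2\lambda/3$ and $k_1=(4\xi-2)/3\in[\frac23,e]$. The function $\varphi$ is concave where $e-\beta\in[0,\frac23]$, and also where $e-\beta\in[\frac23,k_1]$. Where $e-\beta\geq k_1$, it agrees with the concave function obtained by dropping its second term. That function is nonnegative at $0$ and at least $\varphi(t_1)$ at $t_1$. Hence we only need to check
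\[\varphi(\xi)=\lambda(\xi-1)+\chi\xi-H(\xi)+\zeta(u-\xi),\qquad
\varphi(t_1)=\tfrac\lambda3(\xi-1)+\chi t_1-H(t_1)+\zeta(u-\xi).\]
Both are concave in $\xi$, so we may take $\xi=u$. If $\lambda\geq\frac34$, we may also take $\lambda=\frac34$, using concavity in $t_1$ for the second expression.

Let $\lambda=\frac34$. Since $\chi u\geq(3-2u)^2/8$, the first branch of $H$ gives $\varphi(u)\geq\frac38(u-1)^2$. The second branch gives $\frac{u(u-1)^2}{4(3-u)}$ for $u\leq\frac32$, and at least $\frac{11u-3u^2-9}{12}>0$ for $u\geq\frac32$. Next, $t_1=u-\frac12\in[\frac12,\frac32]$ and $\chi\geq\frac49(t_1-1)^2$, so
\[\varphi(t_1)\geq\big(\tfrac49t_1-\tfrac18\big)(t_1-1)^2-\tfrac1{24}t_1(3t_1-4)_+\geq0.\]
Indeed, for $t_1\geq\frac43$ the first term exceeds $\frac1{20}$ and the second is at most $\frac1{32}$.

It remains to treat $u=2$ and $\lambda<\frac34$. Here $\varphi(2)\geq\frac47+\frac14-\frac23>0$. Also $t_1\leq\frac{34}{21}$, so by concavity $\varphi(t_1)\geq\frac4{21}+\frac18\cdot\frac{34}{21}-H(\frac{34}{21})>0$.
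\end{proof}

We can now prove the main result of this section. Define
\begin{align*}
G(p,q)&=2pq-\tfrac14(p+q)^2+\tfrac14(p-3q)_+^2=2q^2-\tfrac14(3q-p)_+^2,\\
E&=\frac{p(2q-p)_+}{c}\,\delta_1+q\min\Big\{1,\frac{2p-q}{c}\Big\}\,\delta_2+\frac{pq}2\,s_1+q\,s_2.
\end{align*}

\begin{proposition}\label{income}
If $\nu\leq3(1-\gamma)$, then $\Inc(f)\geq G(p,q)-E-\nu\big(\frac32-\frac\gamma2-\frac\nu8\big)$.
\end{proposition}
\begin{proof}
Let $c'=\max\{\mu,3\}$. Add a dummy row and a dummy column, each of weight $(c'-\mu)/2$, with no linked pairs and with $|U_\ell|=X_\ell=0$. There are now $p'\leq p$ rows and $q'\leq q$ columns, where $p'+q'=c'$. The number of unlinked pairs becomes $N_0'=N_0+(c'^2-\mu^2)/4$. Put $M_1=\max\{2,p'\}$.

For a genuine column $j$, let $P_j=\Pi(Z_j,h_j)+(k_j-e_j+\beta_j-k_y)_+$. Since $e_j\leq\mu_y$,
\[P_j\geq\min\big\{\pi(r_j,k_j),\,(\tfrac72-\mu_y-k_y)_+\big\}.\]
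Suppose that the column has $m_j>0$ row pairs, and let $L$ be the largest value of $\min\{l_{ij},\frac23\}$ among them. As $m_j\leq\min\{k_j,p'\}$ and $L\leq r_j$, we have $\pi(r_j,k_j)\geq m_jL/M_1$. By Lemmas \ref{pointwise} and \ref{triples}(b), $\frac72-\mu_y-k_y\geq L-s_2$. Hence $P_j\geq m_j(L-s_2)/M_1$. Summing and using Lemma \ref{triples}(b) again, we get
\[\sum_jP_j\geq\frac1{M_1}\sum_i\min\Big\{1,\frac4{3\beta_i}\Big\}X_i-qs_2.\]
Since $q'\leq2$, the symmetric bound holds with $2$ in place of $M_1$ and with error term $pqs_1/2$.

Write $M=M_1$ for rows and $M=2$ for columns. By Lemma \ref{private}, the coefficient of $|U_\ell|$ in $\Inc(f)$ is at least $1+S(e_\ell-\beta_\ell)$. Combining Lemma \ref{private} with $\lambda$ times \eqref{tripleineq}, we obtain
\begin{equation}\label{lines}
\Inc(f)+\tfrac12(c'^2-\mu^2)+\tfrac12pqs_1+qs_2\geq2N_0'+N_1+\sum_\ell\Lambda_\ell,
\end{equation}
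where, omitting the index $\ell$,
\[\Lambda=\lambda\beta e+\big(1+S(e-\beta)-\lambda e\big)|U|-\Big(\lambda-\frac1M\min\Big\{1,\frac4{3\beta}\Big\}\Big)X.\]
By Lemmas \ref{pointwise} and \ref{triples}(a),
\[\Lambda_i\geq F(e_i,\beta_i)-(\lambda q'-1)_+\delta_1,\qquad \Lambda_j\geq F(e_j,\beta_j)-(\lambda p'-1)_+\delta_2.\]

Assume that $q'>0$, and put $\rho=G(p',q')/(p'q')\leq1$. We claim that, apart from the terms with $\delta_1$ and $\delta_2$,
\[\sum_\ell\Lambda_\ell\geq\rho\sum_\ell\beta_\ell-(2-\rho)N_0'.\]
If $p'\leq2q'$, take $\lambda=3/c'$. Apply Lemma \ref{line}(a) to the rows with $m=q'$, and Lemma \ref{line}(b) to the columns with $m=p'$. In both cases $1-\chi=\rho$, and the two values of $\zeta$ add up to $2-\rho$.

If $p'>2q'$, take $\lambda=2/p'$. Now $\rho\leq\frac78$, and Lemma \ref{line}(c) gives $F(e_j,\beta_j)\geq\rho\beta_j-\frac14(p'-e_j)$. For a row we have $\beta\leq q'\leq\frac43$ and $\lambda q'\leq1$. With $l$ as in Lemma \ref{triples}(a),
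\[\Lambda_i\geq\lambda\beta e+(1-\lambda q')l-\frac{l(\beta-l)}{p'}\geq\lambda\beta e-\frac{(3q'-p')_+^2\beta^2}{4p'q'^2}\geq\frac{\rho\beta e}{q'}\geq\rho\beta-\rho(q'-e).\]
Since $\rho+\frac14\leq2-\rho$, the claim follows.

Therefore the right-hand side of \eqref{lines} is at least $G(p',q')-p'(\lambda q'-1)_+\delta_1-q'(\lambda p'-1)\delta_2$. The coefficients of $\delta_1$ and $\delta_2$ are those in $E$, evaluated at $(p',q')$. They do not decrease when we pass to $(p,q)$, because $p-q=p'-q'$. Thus $\Inc(f)\geq G(p',q')-E-\frac12(c'^2-\mu^2)$, and this is trivially true when $q'=0$ as well.

Finally, $G(p,q)-G(p',q')\leq(c^2-c'^2)/4$. By hypothesis $c-c'=\min\{\nu/2,1-\gamma\}\geq\nu/3$, so $(c^2-c'^2)/4\geq\nu/2$. The total loss is therefore at most
\[\tfrac12(c^2-\mu^2)-\tfrac14(c^2-c'^2)\leq\nu\big(2-\tfrac\gamma2-\tfrac\nu8\big)-\tfrac\nu2.\qedhere\]
\end{proof}

\section{The proof of the upper bound}
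We now show that the left-hand side of \eqref{negative} is nonnegative.

A light tie $h=xy$ has $\Dem(h)\leq b^2-4\nu\leq\mu^2$. We charge its end $x$ with $\mu_x\mu$, and with the payments $\Pi(Z,h)$ for the $\mu_y$ zigzags $Z$ in which $x$ is outer. We charge $y$ in the same way. These charges cover $\Dem(h)+\Pi(h)$. Let $\Phi'(x)$ be $\Phi(x)$ minus all charges at $x$.

For a heavy tie $f$, put $\eps=\min\{\frac23,(\frac72-c)_+\}$; this agrees with Section 4 when $f$ is critical. For an end $x$ of $f$, put
\[\Omega_x(d)=V(d)-2\alpha_x(d-6)_+-(r_x-\alpha_x)\min\{2,k_x\}-\eps(k_x-r_x).\]
For every $d\leq d(x)$ and every real $\tau$ we have, omitting the index $x$,
\begin{equation}\label{tangent}
\Omega(d)\geq5+2\tau(d-5)-\tau^2-2r(\tau-1)_+-r\min\{2,k\}-\eps(k-r).
\end{equation}
Indeed, $V(d)=5+2\tau(d-5)-\tau^2+(d-5-\tau)^2$. If $\alpha>0$, then $d\leq7$, and so $(d-6)_+\leq(\tau-1)_++t$ with $t=\min\{1,(d-5-\tau)_+\}$. Finally, $2\alpha t-t^2\leq\alpha\min\{2,\alpha\}$.

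\begin{lemma}\label{vertices}
Let $\psi(s)=2s-3+\frac18(s-3)_+^2-\frac17(3-s)_+^2$.
\begin{enumerate}[(a)]
\item If $x$ lies on no heavy tie, then $\Phi'(x)\geq0$.
\item If $x$ lies on exactly one heavy tie, then $\Phi'(x)\geq\Omega_x(d(x))$.
\item If $x$ lies on heavy ties $f_1,\dots,f_m$ with $m\geq2$, then $\Phi'(x)\geq\psi(s^{(1)})+\dots+\psi(s^{(m)})$, where $s^{(i)}=b(f_i)+\mu_x(f_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $d=d(x)$. The zigzags containing a light tie $h=xy$ contribute $2\mu_x+\mu_y$ to $d$. The charge of $h$ at $x$ is smaller than this by at least $\mu_x(2-\mu)+\mu_y/3$. Also $2\alpha_x(d-6)_+\leq2\alpha_x$.

In (a) this gives $\Phi'(x)\geq V(d)-d=(d-5)(d-6)\geq-\frac14$. So we may assume that $5<d<6$, and we must show that the charges are at most $d-\frac14$. This holds if all ties at $x$ have $\mu\leq1.9$, as the charges are then at most $0.95d$. It also holds if $x$ is outer in at least $\frac34$ zigzags. Otherwise, fix a tie with $\mu>1.9$. Its zigzags contribute less than $4$ to $d$, and every other tie at $x$ has $2\mu<6-3.8+\frac34<3$. So at least a quarter of the remaining degree, which exceeds $1$, is not charged.

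Part (b) holds because every light tie $h$ at $x$ has $\mu(h)\leq\min\{2,k_x(f)\}$ and $k_x(h)\geq c(f)$, where $f$ is the heavy tie.

For (c), we use $V(d)=2d-6+(d-6)^2$ to get $\Phi'(x)\geq2\sum s^{(i)}-6+(\sum s^{(i)}-6)_+^2$. Each $s^{(i)}$ is at least $2$, so the claim is immediate if $m\geq3$. For $m=2$ it is immediate unless $u=s^{(1)}-3$ and $v=s^{(2)}-3$ have opposite signs, say $u>0>v$. In that case $u^2/8-v^2/7\leq(u+v)_+^2$.
\end{proof}

Each end $x$ of a heavy tie $f$ gives it the amount $\Omega_x(d(x))$ in case (b), and $\psi(b+\mu_x)$ in case (c). Let $W(f)$ be the sum of these two amounts minus $\Dem(f)+\Pi(f)$. By \eqref{negative} and Lemma \ref{vertices},
\begin{equation}\label{heavy}
\sum_{f\text{ heavy}}\big(W(f)+\theta(f)\Inc(f)\big)<0.
\end{equation}
We will use throughout that $\Pi(f)\leq\mu_x\pi(r_x,k_y)+\mu_y\pi(r_y,k_x)$.

\begin{lemma}\label{adjacent}
If a heavy tie $f=xy$ meets another heavy tie, then $W(f)\geq0$.
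\end{lemma}
\begin{proof}
Suppose that $x$ lies on another heavy tie. Put $\hat p=\mu_y+\nu/3$, $\hat q=\mu_x+\nu/3$ and $\hat c=\hat p+\hat q\in[2,\frac{16}3]$. Then $b+\mu_y=2\hat p+\hat q$ and $b+\mu_x=\hat p+2\hat q$. Since $|N(f)|\geq2c+2$, we have $5-\eta\geq\max\{4,2c-3\}\geq10c/9$. On the other hand, $b^2-\hat c^2\leq10c\nu/9$. Hence $\Dem(f)\leq\hat c^2$.

Suppose first that $y$ also lies on another heavy tie. We have $\Pi(f)\leq2\hat c/3$. If $\hat c\leq3$, then $W(f)\geq\frac{16}3\hat c-6-\hat c^2-\frac27>0$. If $\hat c\geq3$, then $W(f)\geq\frac{16}3\hat c-6-\hat c^2+\frac1{16}(3\hat c-6)^2>0$. In both cases it suffices to check the endpoints of the interval.

Now suppose that $y$ lies on no other heavy tie, and write $k,r,\sigma$ for $k_y,r_y,\sigma_y$. We have
\[r\min\{2,k\}+\tfrac23(k-r)+\mu_y\min\{r,\tfrac23\}+\tfrac13\mu_xk\leq\big(\tfrac13+\tfrac12\max\{\mu,2\}\big)\sigma.\]
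For $(\mu_x,\mu_y)=(2,0)$ this is clear. For $(0,2)$ it follows from $2\min\{r,\frac23\}\leq r(2-k)_++\frac23k$. The general case follows by linearity, since the coefficients of $\mu_x$ and $\mu_y$ lie in $[0,\sigma/2]$.

For $\tau\geq\hat c/3$, the right-hand side is at most $2\tau\sigma-2r(\tau-1)_+$. Apply \eqref{tangent} with $\tau=\max\{\hat c/3,\,2\hat p+\hat q-5\}$, and put $a=3-\hat p$. We obtain
\begin{align*}
W(f)&\geq V(2\hat p+\hat q)-\tfrac19(5a-2\hat q)^2+\psi(\hat p+2\hat q)-\hat c^2\\
&=\begin{cases}\frac1{72}(5a-2\hat q)^2&\text{if }a\leq2\hat q,\\[2pt] \frac1{63}(5a^2+50a\hat q-64\hat q^2)&\text{if }a\geq2\hat q.\end{cases}
\end{align*}
Both expressions are nonnegative.
\end{proof}

From now on $f=xy$ is a heavy tie that meets no other heavy tie. Every critical tie is of this kind. Assume that $\mu_y\geq\mu_x$, and put $p=\mu_y+\nu/4$, $q=\mu_x+\nu/4$, $K=k_x+k_y$ and $R=r_x+r_y$. Define
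\begin{align*}
W_0&=\Omega_x(p+2q+\sigma_x)+\Omega_y(2p+q+\sigma_y)-c^2-q\,\pi(r_x,k_y)-p\,\pi(r_y,k_x),\\
Q(\tau)&=c^2-10+2\tau(10-3c)+2\tau^2.
\end{align*}

\begin{lemma}\label{forks}
$W(f)\geq W_0+\nu\big(\frac32-\frac\gamma2-\frac\nu8+\frac12(9-|N(f)|)_+\big)\geq W_0$.
\end{lemma}
\begin{proof}
The arguments of $\Omega_x$ and $\Omega_y$ in $W_0$ are $d(x)-\nu/4$ and $d(y)-\nu/4$. Put $t=|N(f)|-8=\sigma_x+\sigma_y-2\gamma$. Expanding the squares gives
\[W(f)-W_0\geq\nu\big(2+\tfrac12(t+\gamma-R)-\tfrac\nu8-\eta\big).\]
Now use $R\leq2\gamma$ and $\eta\leq\min\{1,t\}$. The second inequality holds because $\nu\leq8-2\gamma$ and $\gamma\leq2$.
\end{proof}

\begin{lemma}\label{noncritical}
If $f$ is not critical, then $W_0\geq0$.
\end{lemma}
\begin{proof}
Take $\tau=\frac54$ if $c>\frac72$, and $\tau=1-\eps/2$ otherwise. Put $a=2\tau-\eps$ and $A=\tau+3-c$. At an end with parameters $k,r$, let $P=\pi(r,k')$, where $k'$ refers to the other end. If $d$ is the argument of $\Omega$ at this end, then $P$ has coefficient $-(d-c-k-r)$ in $W_0$. Apply \eqref{tangent} with $\tau+P/2$ in place of $\tau$. Since $2\tau+\eps\geq2$, we get
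\begin{equation}\label{ends}
W_0\geq aK-Q(\tau)+\sum_{\text{ends}}\Big(r(2-k)_+-P(2-k)+r\min\{P,\eps\}-P\big(A+\tfrac P4\big)\Big).
\end{equation}

Suppose that $K\geq2$. Let $B$ be the maximum of $m(A+m/4-\min\{m,\eps\})$ over $m\in[0,\frac23]$. Since $P\leq r$, each summand in \eqref{ends} is at least $-Bk'/2$. So it suffices to check that $B\leq2a-Q(\tau)$, as $Q(\tau)$ is positive in each of the following cases.
\begin{itemize}
\item If $c>\frac72$, then $2a-Q(\tau)\geq\frac78$ and $B\leq\frac{11}{18}$.
\item If $\frac{17}6\leq c\leq\frac72$, then $Q(\tau)=\frac{13}4-\frac52\eps-\frac32\eps^2$ and $A=\frac{1+\eps}2$. Here $2a-Q(\tau)=\frac34-\frac32\eps(1-\eps)$, which exceeds $\max\{\frac{A^2}3,\frac49-\frac\eps3\}\geq B$.
\item If $c\leq\frac{17}6$, then $a=\frac23$, $Q(\tau)=(c-2)^2+\frac29$ and $B\leq\frac13(\frac{11}3-c)^2$. The inequality holds at $c=2$ and at $c=\frac{17}6$, and hence in between.
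\end{itemize}

Now suppose that $K<2$, so that $c\leq3$. Then $P\leq rk'/2\leq\frac12\leq\eps$, and each summand equals
\[r(2-k)-P\big(2+A+\tfrac P4-k-r\big)\geq r(2-k)-\tfrac12rk'\big(2+A-\tfrac74r\big)_+\geq r(2-K)-\tfrac1{14}A^2k'.\]
By \eqref{local}, $R\geq2\gamma-K$. Hence $W_0\geq aK+(2\gamma-K)(2-K)-Q(\tau)-A^2/7$. If $c\geq\frac{17}6$, minimizing over $K$ gives
\[W_0\geq-\tfrac32+\tfrac92\eps-\tfrac52\eps^2-\tfrac17A^2\geq\tfrac18-\tfrac{25}{252}>0.\]
If $c\leq\frac{17}6$, then $\gamma\geq\frac76$ and $W_0\geq\frac{47}{36}-(c-2)^2-\frac29-\frac17(\frac{11}3-c)^2>0$.
\end{proof}

\begin{lemma}\label{critical}
Let $f$ be critical, and let $G=G(p,q)$ and $E$ be as in Section 4. Then
\begin{enumerate}[(a)]
\item $W_0\geq-(1-\gamma)(12-|N(f)|)$;
\item $\Psi:=W_0+\theta(f)(G-E)_+\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first simplify $W_0$. At an end where the argument $d$ of $\Omega$ exceeds $6$, we use the identity $V(d)-2\alpha(d-6)=V(d-\alpha)+2\alpha-\alpha^2$ and put $t=\sigma-\alpha$. At any other end we put $t=\sigma$. Write
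\[T=t_x+t_y,\quad\Delta=t_x-t_y,\quad D=p-q,\quad d_x=p+2q+t_x,\quad d_y=2p+q+t_y.\]
Then $k\leq t\leq2k$ at both ends. By \eqref{local}, $T\geq2\gamma$ and $T\geq|N(f)|-8$. In particular $\eps\leq(T-1)_+/2$. With $\kappa=2\gamma/T\leq1$, we also have $\delta_1\leq\kappa t_x$ and $\delta_2\leq\kappa t_y$; if $T=0$ we take $\kappa=0$.

As $q\leq2$, the last two terms of $W_0$ cost at most $r_xk_y+r_yk_x+Y$, where
\[Y=\tfrac12(p-2)_+r_yk_x\leq\tfrac18(p-2)_+K^2.\]
Since $K<2$, we conclude that
\begin{equation}\label{W0}
W_0\geq V(d_x)+V(d_y)-c^2-C-Y,\qquad C:=K(T-K)+\eps(2K-T)\leq\tfrac14T^2+\eps^2.
\end{equation}
We use \eqref{W0} in two ways. The first is through the identity
\begin{equation}\label{exact}
V(d_x)+V(d_y)-c^2=W_1+\tfrac12(D-\Delta)^2,\qquad W_1:=-4+2\gamma-\gamma^2+2T+\tfrac12(T-3\gamma)^2.
\end{equation}
The second is the following bound, valid for all real $\tau,z$ and all $\omega\geq0$:
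\begin{equation}\label{linear}
W_0\geq2\tau T-Q(\tau)+z(D-\Delta)-\tfrac12z^2-C-\tfrac12\omega Kt_y-\tfrac13\big(\tau+\tfrac z2+3-c-\omega\big)_+^2.
\end{equation}
To prove it, expand $V(d_x)$ around $5+\tau-z/2$ and $V(d_y)$ around $5+\tau+z/2$, and keep the square $v^2$ of $v=d_y-5-\tau-z/2$. Put $P=r_yk_x/2\leq Kt_y/2\leq t_y$. Since $p-2=v+\tau+z/2+3-c-t_y$,
\[(p-2)P-v^2-\tfrac12\omega Kt_y\leq P\big(\tau+\tfrac z2+3-c-\omega-\tfrac34P\big),\]
and maximizing over $P\geq0$ gives \eqref{linear}.

For (a), put $m=T-2\gamma\geq0$, and take $z=\omega=0$ and $\tau=1-\gamma/2+m/4$. Using $\eps\leq\gamma/2$, we get
\begin{align*}
W_0&\geq-4+6\gamma-\tfrac32\gamma^2+2(1-\gamma)m+\tfrac18m^2-\eps^2-\tfrac13\big(\tfrac\gamma2+\tfrac m4\big)^2\\
&\geq-(1-\gamma)(4-2\gamma-2m).
\end{align*}
This proves (a), because $2\gamma+2m\geq T\geq|N(f)|-8$.

For (b), recall that $\theta=1$ if $K\leq\frac23$, and $\theta=\frac34(2-K)$ otherwise. We distinguish four cases. In the first two $p\leq2q$, so $D\leq c/3$, $G=c^2/4-D^2/2$ and $Y\leq(1-\gamma)K^2/12$. Moreover, $s_1$ and $s_2$ cannot both be positive, since this would force $c<\frac72$ and $c+K>\frac{17}3$. Hence in these two cases
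\begin{equation}\label{Ebound}
E\leq\frac{\gamma(c^2-3D^2)}{2c}-\frac{\kappa D\Delta}2+\frac74\eps.
\end{equation}

\smallskip\noindent\emph{Case 1: $p\leq2q$ and $K\leq\frac23$.} Here $T\leq\frac43$ and $\eps\leq\frac16$. By \eqref{Ebound}, $E\leq T-D\Delta/2+7\eps/4$. Since $\frac12(T-3\gamma)^2-\frac34\gamma^2\geq-T^2/10$, \eqref{W0} and \eqref{exact} give
\[\Psi\geq T-\tfrac12D\Delta+\tfrac12\Delta^2-\tfrac7{20}T^2-\tfrac1{12}K^2-(T-1)_+.\]
For $T\leq\frac23$ this is at least $\frac13T-\frac{13}{30}T^2\geq0$. For $T\geq\frac23$ it is at least $T-\frac7{27}-\frac7{20}T^2-(T-1)_+$, which is concave and positive at $\frac23$ and at $\frac43$.

\smallskip\noindent\emph{Case 2: $p\leq2q$ and $K>\frac23$.} The square in \eqref{exact} absorbs the term $\kappa D\Delta/2$. What remains of our bound on $G-E$ is smallest at $D=c/3$. Hence
\[\Psi\geq W_1-C-Y+\tfrac34(2-K)B\qquad\text{whenever}\quad B\leq\tfrac1{36}(4-\gamma)(28-19\gamma)-\tfrac74\eps.\]

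If $\gamma\leq\frac12$, take $B=3-\frac52\gamma$ and replace $Y$ by $K^2/12$. The resulting expression is increasing in $T$ for $T\geq K$, and it is decreasing in $K$ when $K\leq T\leq1$. So we may take $T=K$, which gives
\[\Psi\geq\tfrac12-\tfrac74\gamma+\tfrac72\gamma^2-K\big(\tfrac14+\tfrac98\gamma\big)+\tfrac5{12}K^2\geq0.46-2.09\gamma+2.74\gamma^2>0.\]

If $\gamma=\frac12+\eps$, take $B=\frac74-4\eps$ and replace $Y$ by $(1-2\eps)T^2/24$. Minimizing over $K$ gives
\[\Psi\geq\tfrac14T^2-T\big(\tfrac5{32}+\tfrac32\eps\big)+\tfrac{71}{1024}+\tfrac5{32}\eps+\tfrac{13}4\eps^2-\tfrac1{24}(1-2\eps)T^2.\]
This is increasing for $T\geq2\gamma=1+2\eps$. Its value at $T=1+2\eps$ is
\[\big(\tfrac{167}{1024}-\tfrac{21}{32}\eps+\tfrac54\eps^2\big)-\tfrac1{24}(1-2\eps)(1+2\eps)^2\geq0.07-0.05>0.\]

\smallskip
In the remaining two cases $p>2q$. If $\eps>0$, then $s_2\leq\min\{\eps,(k_y-\eps)_+\}$. So $s_2\leq t_y/2$ always, and $E\leq q(t_y+s_2)+pqs_1/2$.

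\smallskip\noindent\emph{Case 3: $p>2q$ and $K\leq\frac23$.} Here $s_1=0$, so $E\leq\frac32qt_y$. The ratio $G(c-q,q)/q$ is increasing on $(0,c/3]$, and there it is at least $7q/4$. Put $\tilde q=(q-t_y)_+$ and $\tilde D=c-2\tilde q$. Then $(D-\Delta)^2\geq(\tilde D-T)^2$ and
\[(G-E)_+\geq G(c-\tilde q,\tilde q)=\tfrac14c^2-\tfrac12\tilde D^2+(\tilde D-\tfrac c2)_+^2.\]
Since $(\tilde D-\frac c2)_+^2\geq T(\tilde D-\frac c2)-\frac14T^2$, \eqref{W0} and \eqref{exact} give
\[\Psi\geq\tfrac{15}4\big(\gamma-\tfrac T3\big)^2+\tfrac13T^2-K(T-K)-\eps(2K-T)-Y.\]
Now $\frac13T^2-K(T-K)\geq\frac14K^2$ and $Y\leq\frac3{16}K^2$. Also $\eps(2K-T)\leq\frac18(2K-1)_+^2\leq\frac1{16}K^2$. Hence $\Psi\geq0$.

\smallskip\noindent\emph{Case 4: $p>2q$ and $K>\frac23$.} Put $z=2-K$ and $w=K-1$, so that $\theta=3z/4$. We have $G\geq\frac83q-\frac89-\frac1{36}$. For $q\leq c/4$ this follows from a tangent line to $2q^2$. For $c/4\leq q\leq c/3$ it follows by concavity.

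If $\eps=0$, then $q\leq\frac43$ and $s_1=s_2=0$. If $\eps>0$, then $q\leq\frac76$, $pq/2\leq\frac{49}{36}$ and $s_1\leq(\frac13-z)_+$. In either case $E\leq\frac74t_y+\frac{49}{36}(\frac13-z)_+$. Since $\frac z{48}(1+49(\frac13-z)_+)<0.032$ for $0\leq z\leq\frac43$, we get
\[\theta(G-E)\geq2zq-\tfrac23z-\tfrac{21}{16}zt_y-0.032.\]

Apply \eqref{linear} with this $z$, with $\omega=11z/(8K)$, and with any $\tau$ satisfying $2\tau+\eps\geq2$ and $\tau+3-c\leq(1+\eps)/2$. As $D-\Delta=c-2q-T+2t_y$, the terms in $q$ and $t_y$ cancel. The coefficient of $T$ is $2\tau+\eps-2\geq0$, so we may replace $T$ by $K$. The inequality $\frac{7K}6+\frac{11}{4K}\geq\frac{85}{24}$ shows that $\frac12+\frac z2-\omega\leq\frac23w$. Therefore $\Psi\geq\Gamma-0.032$, where
\[\Gamma=(2\tau-\eps)K-Q(\tau)+z\big(c-K-\tfrac23\big)-\tfrac12z^2-\tfrac13\big(\tfrac\eps2+\tfrac23w\big)^2.\]
If $\gamma\geq\frac12$, take $\tau=1-\eps/2$. Then
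\[\Gamma=\tfrac1{12}-\tfrac12\eps+\tfrac16w+\tfrac{17}{12}\eps^2-\tfrac{11}9\eps w+\tfrac{19}{54}w^2\geq\tfrac7{216}>0.032,\]
the minimum being attained at $(\eps,w)=(\frac8{27},\frac5{18})$. If $\gamma=\frac13-s$ with $s\geq0$, take $\tau=1+s$. Then
\[\Gamma=\tfrac1{18}-\tfrac13s+3s^2+sw+\tfrac{19}{54}w^2\geq\tfrac1{18}-\tfrac13s+\tfrac94s^2>0.04.\]
If $\frac13\leq\gamma\leq\frac12$, take $\tau=1$. Then $\Gamma$ is concave in $\gamma$, and both endpoints have just been treated.
\end{proof}

We are now in a position to prove our main result.

\begin{theorem}\label{main}
The maximum number of triangles in a wheel-free graph on $n$ vertices is $(\frac2{15}+o(1))n^2$.
\end{theorem}
\begin{proof}
Example \ref{example}, with isolated vertices added, gives the lower bound. If the upper bound fails, then Lemmas \ref{cleaning} and \ref{weights} produce a weighted clean graph for which \eqref{heavy} holds. We show that every term of \eqref{heavy} is nonnegative.

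For ties that are not critical, this follows from Lemmas \ref{adjacent}, \ref{forks} and \ref{noncritical}. For a critical tie with $\nu\leq3(1-\gamma)$, Proposition \ref{income} and $\Inc(f)\geq0$ give
\[\Inc(f)\geq(G-E)_+-\nu\big(\tfrac32-\tfrac\gamma2-\tfrac\nu8\big),\]
and we apply Lemmas \ref{forks} and \ref{critical}(b).

Finally, let $f$ be critical with $3(1-\gamma)\leq\nu\leq8-2\gamma$. The concave function $\nu(\frac32-\frac\gamma2-\frac\nu8)$ is at least $3(1-\gamma)$ at both ends of this interval. By Lemma \ref{forks},
\[W(f)\geq W_0+(1-\gamma)\big(3+(9-|N(f)|)_+\big),\]
which is nonnegative by Lemma \ref{critical}(a). This contradicts \eqref{heavy}.
\end{proof}

\section{Concluding Remarks}
Theorem \ref{main} settles the leading term in Problem \ref{prob}, but not the exact value of $t(n)$. Sections 3--5 show that a clean graph on $n$ vertices has at most $2n^2/15$ triangles, with no error term. The term $o(n^2)$ thus comes only from the removal lemma, and we expect that it is far from the truth.

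\begin{conjecture}
$t(n)=2n^2/15+O(n)$.
\end{conjecture}

We have also not characterized the graphs that are nearly extremal. In Example \ref{example}, scaled to total weight $15$, the ties in $XY$ and $VV'$ have $(p,q)=(3,1)$ and give equality in Lemma \ref{critical}(b). The other ties give equality in Lemma \ref{adjacent}. However, these lemmas have further cases of equality, and those would have to be excluded.

\begin{conjecture}
Every wheel-free graph on $n$ vertices with $(\frac2{15}-o(1))n^2$ triangles can be turned into a graph of Example \ref{example}, together with at most $14$ isolated vertices, by adding and deleting $o(n^2)$ edges and then deleting edges that lie in no triangle.
\end{conjecture}

\end{document}
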